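\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\PL}{{\mathrm{PL}}}
\newcommand{\CW}{{\mathrm{CW}}}
\newcommand{\Gor}{{\mathrm{G}}}
\newcommand{\bz}{{\mathbf{0}}}
\newcommand{\bo}{{\mathbf{1}}}
\newcommand{\setmin}{{\smallsetminus}}

\begin{document}
\title{The cd-indices of spheres cannot be recognized.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The linear inequalities between the flag numbers of regular CW-spheres are
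completely known: they say that the $cd$-index is non-negative \cite{K,S}. The
next problem is to describe the set of all $cd$-indices of spheres, as the
$g$-theorem does for face numbers in the simplicial case. In this article we
prove that no effective description exists. There is no algorithm that decides
whether a given polynomial is the $cd$-index of a regular CW-sphere.

We first fix the terminology. A graded poset $\Lambda$ of rank $n$ is finite,
with least element $\bz$ of degree $0$ and greatest element $\bo$ of degree
$n+1$. For $S\subset\{1,\ldots,n\}$, the flag number $f_S$ counts the chains
whose set of degrees is $S$. Take non-commuting variables $a,b$ and put
\[ \Psi(\Lambda)=\sum_S f_S\, u_1\cdots u_n, \qquad
u_i=\begin{cases} b & \text{if } i\in S,\\ a-b & \text{if } i\notin S.\end{cases}\]
For an Eulerian poset this is a polynomial with integer coefficients in $c=a+b$
and $d=ab+ba$, called the $cd$-index \cite{BK}. It is homogeneous of degree $n$,
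where $\deg c=1$ and $\deg d=2$. The coefficient of $c^n$ is $1$, and all flag
numbers can be recovered from it.

Write $B(\Lambda)$ for the order complex of $\Lambda\setmin\{\bz,\bo\}$. We
compare three classes of posets, each contained in the next.
\begin{enumerate}
\item $\Lambda$ is a {\em PL-sphere} if $B(\Lambda)$ is PL-homeomorphic to the
boundary of a simplex.
\item $\Lambda$ is a {\em regular CW-sphere} if $B([\bz,x])$ is homeomorphic to a
sphere for all $x>\bz$. By \cite{Bj} these are the face posets of regular cell
decompositions of $S^{n-1}$, an element of degree $i$ being a cell of dimension
$i-1$.
\item $\Lambda$ is {\em Gorenstein*} over a field $k$ if $B(\Lambda)$ and all its
links have the $k$-homology of spheres of the same dimensions.
\end{enumerate}
Collecting the $cd$-indices of each class in all ranks, we obtain sets
\[ \PL\subset \CW\subset \Gor(k).\]

\begin{example}
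In rank $2$ each class consists of the polygons with $m\geq 2$ sides, and the
$cd$-index is $c^2+(m-2)d$. In rank $3$ each of the three sets consists of all
$c^3+\alpha\, dc+\beta\, cd$ with integers $\alpha,\beta\geq 0$. Nonlinear
conditions first appear in rank $4$, where Murai and Nevo \cite{MN} have
determined the $cd$-indices of Gorenstein* posets.
\end{example}

Karu \cite{K} proved that the elements of $\Gor(k)$ have non-negative
coefficients. Together with Stanley's examples \cite{S}, this shows that the
three sets satisfy the same linear inequalities. For simplicial complexes much
more is true. Polytopes, spheres and homology spheres mod $2$ have exactly the
same face numbers, and these are given by explicit conditions \cite{BL,S2,A,PP}.
Our main result shows that nothing of this kind holds for general spheres.

\begin{theorem}\label{thm-main}
There is no recursive set $R$ of $cd$-polynomials such that
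$\PL\subset R\subset\CW$. In particular, it is undecidable whether a given
$cd$-polynomial is the $cd$-index of a regular CW-sphere, and the same holds for
PL-spheres.
\end{theorem}

The set $\Gor(k)$ is recursive, since only finitely many posets have given flag
numbers and homology is computable. The same search fails for spheres because
spheres cannot be recognized. That alone does not prove the theorem: a poset
that is hard to recognize could always share its flag numbers with an obvious
sphere, as happens for simplicial complexes. We have to show that flag numbers
can force topology.

In a Gorenstein* poset $\Gamma$ of rank at least $3$, the elements of degrees
$1,2,3$ are the cells of a $2$-dimensional regular CW-complex. We call it the
{\em $2$-skeleton} of $\Gamma$ and denote it by $X(\Gamma)$.

\begin{theorem}\label{thm-rigid}
Let $M$ be a closed combinatorial manifold of dimension at least $2$ with the
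$k$-homology of a sphere. For every large enough $n$ there is a poset $\Lambda$
of rank $n$ with the following properties.
\begin{enumerate}
\item $B(\Lambda)$ is PL-homeomorphic to an iterated suspension of $M$. In
particular, $\Lambda$ is Gorenstein* over $k$.
\item If $\Gamma$ is Gorenstein* over any field and $\Psi(\Gamma)=\Psi(\Lambda)$,
then $X(\Gamma)$ is isomorphic to $X(\Lambda)$, and
\[ \pi_1(X(\Gamma))\simeq \pi_1(M).\]
\end{enumerate}
Such an $n$ and $\Lambda$ can be computed from $M$.
\end{theorem}

Besides Theorem~\ref{thm-main}, this gives the following separations.

\begin{corollary}\label{cor-sep}
\begin{enumerate}
\item In every large enough degree both inclusions
$\PL\subset\CW\subset\bigcap_k\Gor(k)$ are strict, and $\CW$ is not closed under
reversing the monomials.
\item For every prime $p$ there is a $cd$-polynomial that lies in $\Gor(k)$ if
and only if the characteristic of $k$ is different from $p$.
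\item Let $\cC$ be a class of regular CW-spheres such that membership of a
finite poset in $\cC$ is decidable. Then the $cd$-index of some PL-sphere is not
attained in $\cC$.
\end{enumerate}
\end{corollary}

Part (3) applies, for instance, to the spheres with shellable order complex. It
says that flag numbers of spheres have no analogue of the Billera--Lee family
\cite{BL}.

The problem of characterizing flag numbers of spheres and related posets is
discussed in \cite{Ba,MN,MY}, and its computational side was taken up by Nevo
\cite{N1}. The closest earlier result is Nevo's theorem \cite{N2} that one cannot
decide whether a system of affine equations is satisfied by the flag numbers of
some polytope. There the undecidability comes from an unbounded search for a
solution, and testing a single flag vector is decidable. In
Theorem~\ref{thm-main} all flag numbers are given.

The theorem has two limitations. The degree of the polynomial is part of the
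input, and we do not know whether the problem is undecidable in one fixed degree.
Also, our posets are not lattices, so we prove nothing about polytopes or about
spheres in which any two cells meet in a cell.

The proof of Theorem~\ref{thm-rigid} has two parts. In
Section~\ref{sec-marking} we subdivide the edges of a sphere-like complex so that
their lengths are distinct powers of a large number. We then modify it in high
degrees so that its $cd$-index lists the $cd$-index of each $2$-cell and each
$3$-cell separately. In Section~\ref{sec-recover} we recover the $2$-skeleton
from this list. The modifications use the unzipping of Murai and Nevo \cite{MN},
which inverts an operation of Reading \cite{R}. To isolate a cell we use Kalai's
convolution \cite{Kal} with a non-negative flag functional. The same device is
used for polytopes in \cite[Lemma 3.1]{N2}; here the non-negativity comes from
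\cite{K}.

\section{Preliminaries}

We write $x\lessdot y$ if $y$ covers $x$, and $\Psi[x,y]$ for the $cd$-index of
an interval. Two distinct elements are {\em parallel} if they cover the same
elements.

\subsection{Gorenstein* posets}

Let $\Gamma$ be Gorenstein* over $k$. We use the following known facts; for the
first two see \cite{S1}.
\begin{enumerate}
\item[(G1)] $\Gamma$ is Eulerian and its intervals are Gorenstein* over $k$. In
particular, an interval of length two has exactly two middle elements, and an
interval of length three is a polygon.
\item[(G2)] Rank-selected subposets of $\Gamma$ are Cohen--Macaulay over $k$.
Hence in rank at least $2$ the graph formed by the elements of degrees $1$ and
$2$ is connected, and in rank at least $3$ we have $H_1(X(\Gamma),k)=0$.
\item[(G3)] The coefficients of $\Psi(\Gamma)$ are non-negative \cite{K}.
\end{enumerate}
Fact (G3) is proved over $\RR$. This covers every $k$, because by the universal
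coefficient theorem a poset that is Gorenstein* over some field is Gorenstein*
over $\RR$. We also recall that the Gorenstein* property depends only on the
homeomorphism type of $B(\Gamma)$ and is preserved by suspension.

\subsection{Finding a cell from the cd-index}

Define a linear map $\delta$ on $cd$-polynomials by
\[ \delta(c)=2(1\otimes 1),\quad \delta(d)=c\otimes 1+1\otimes c,\quad
\delta(uv)=\delta(u)(1\otimes v)+(u\otimes 1)\delta(v).\]
Ehrenborg and Readdy \cite{ER} showed that every Eulerian poset satisfies
\begin{equation}\label{eq-coprod}
\delta(\Psi(\Gamma))=\sum_{\bz<z<\bo}\Psi[\bz,z]\otimes\Psi[z,\bo].
\end{equation}
For a monomial $w$, let $\Psi/w$ be the polynomial for which $(\Psi/w)\,w$ is the
sum of the terms of $\Psi$ ending in $w$.

\begin{lemma}\label{lem-cut}
Let $\Gamma$ be Eulerian of rank $n$, and let $w$ be a monomial of degree
$n-i<n$ that is empty or begins with $d$. Write $\Psi(\Gamma)/w=Fc+Gd$. For $z$
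of degree $i$, let $\mu(z)$ be the coefficient of $w$ in $\Psi[z,\bo]$. Then
\[ \sum_{\deg z=i}\mu(z)\,\Psi[\bz,z]=2F+Gc.\]
\end{lemma}

{\bf Proof.} Compare the terms of (\ref{eq-coprod}) whose second factor is $w$.
On the left such a term comes from cutting a monomial at one letter. Cutting
$ucw$ at the displayed $c$ gives $2u\otimes w$, and cutting $udw$ at the
displayed $d$ gives $uc\otimes w$. The summand $1\otimes c$ of $\delta(d)$ does
not contribute, since $w$ does not begin with $c$. \qed

\begin{proposition}\label{prop-read}
Let $\Gamma$ be Gorenstein* and let $w$ be a monomial beginning with $d$. Suppose
that
\[ \Psi(\Gamma)/w=\Phi\, c^s,\]
where $s\geq 2$ and $\Phi$ is the $cd$-index of some Eulerian poset. Then
$\Gamma$ has parallel elements $x,x'$ with $\Psi[\bz,x]=\Psi[\bz,x']=\Phi$.
\end{proposition}

{\bf Proof.} In the notation of the lemma,
\begin{equation}\label{eq-sum}
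\sum_{\deg z=i}\mu(z)\,\Psi[\bz,z]=2\,\Phi\, c^{s-1}.
\end{equation}
The coefficient of $c^{i-1}$ gives $\sum\mu(z)=2$, and by (G3) each $\mu(z)$ is a
non-negative integer. So either $\mu$ is supported on one element, or it takes
the value $1$ at two elements $z,z'$. In the second case, take any $y$ of degree
$i-1$ and apply the lemma to $[y,\bo]$ and the same $w$. There $G=0$ for reasons
of degree, so $\sum_{u\gtrdot y}\mu(u)$ is even. Thus $y$ lies under both of
$z,z'$ or under neither, and $z,z'$ are parallel. In both cases (\ref{eq-sum})
gives an element $z$ with $\Psi[\bz,z]=\Phi c^{s-1}$.

Now let $z$ be any element with $\Psi[\bz,z]=\Phi c^j$ and $j\geq 1$. The lemma
applied to $[\bz,z]$ and the empty monomial gives
\[ \sum_{x\lessdot z}\Psi[\bz,x]=2\,\Phi c^{j-1}.\]
Hence $z$ covers exactly two elements. They are parallel by (G1), so the lower
interval of each has $cd$-index $\Phi c^{j-1}$. We repeat this step $s-1$ times.
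\qed

\subsection{Suspension and unzipping}

The {\em suspension} of a poset $\Gamma$ is obtained by inserting two
incomparable elements below $\bo$ and above all other elements. This suspends
$B(\Gamma)$ and multiplies $\Psi(\Gamma)$ on the right by $(a-b)+2b=c$.

\begin{definition}[\cite{MN}]
Let $\bz<x\lessdot y<\bo$. To {\em unzip} $x\lessdot y$, delete the single
relation $x<y$ and add elements $x',y'$ of the same degrees as $x,y$, with
\[ x\lessdot y',\qquad x'\lessdot y',\qquad x'\lessdot y.\]
Both new elements lie above every $u<x$ and below every $v>y$.
\end{definition}

One should think of $x'$ as a parallel copy of the cell $x$ drawn inside $y$, and
of $y'$ as the thin cell between $x$ and $x'$. Unzipping in degrees $1$ and $2$
subdivides an edge.

\begin{lemma}\label{lem-unzip}
Unzipping $x\lessdot y$ in an Eulerian poset $\Gamma$ has the following effects.
\begin{enumerate}
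\item $B(\Gamma)$ is replaced by a subdivision.
\item $\Psi(\Gamma)$ increases by $\Psi[\bz,x]\,d\,\Psi[y,\bo]$.
\item The intervals $[\bz,x']$ and $[y',\bo]$ are copies of $[\bz,x]$ and
$[y,\bo]$, and $[\bz,y']$ is the suspension of $[\bz,x]$. The complex
$B([x',\bo])$ is the suspension of $B([y,\bo])$.
\item Let $z$ be an old element. If $\deg z\leq\deg y$, then $[\bz,z]$ keeps its
isomorphism type. The interval $[z,\bo]$ is unzipped at $x\lessdot y$ if $z<x$,
and otherwise keeps its isomorphism type.
\end{enumerate}
\end{lemma}

Parts (1) and (2) are due to Murai and Nevo \cite{MN}. We include the short
argument.

{\bf Proof.} Let $L$ run over the chains in $(\bz,x)\cup(y,\bo)$, which form the
link of the edge $xy$ in $B(\Gamma)$. The chains that disappear are
$L\cup\{x,y\}$. The new chains are the unions of $L$ with one of
\[ \{x'\},\quad \{y'\},\quad \{x,y'\},\quad \{x',y'\},\quad \{x',y\}.\]
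Thus the edge $xy$ is subdivided into the path $x,y',x',y$, which proves (1).
Part (2) follows from $b(a-b)+(a-b)b+2b^2=d$. Parts (3) and (4) are immediate
from the definition: in $[\bz,y]$ the element $x'$ takes the place of $x$, and in
$[x,\bo]$ the element $y'$ takes the place of $y$. \qed

\section{Marking cells}\label{sec-marking}

In this section we construct the poset $\Lambda$ of Theorem~\ref{thm-rigid} and
compute the part of its $cd$-index that we need.

\subsection{A complex with long edges}

Replace $M$ by its barycentric subdivision, so that all its minimal non-faces
have two elements. Let $\Delta$ be the $4$-dimensional simplex and form the join
\[ K=M*\partial\Delta.\]
The facets of $K$ have $r=\dim M+5\geq 7$ elements, and its minimal non-faces
have $2$ or $5$ elements. Therefore:
\begin{equation}\label{eq-face}
\text{a set of size $r-1$ or $r$ is a face of $K$ if all its proper subsets are.}
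\end{equation}

Let $\Sigma$ be the set of faces of $K$, ordered by reverse inclusion, with an
element $\bz$ added. It has rank $r$. We call its elements of degrees $1,2,3,4$
{\em nodes, arcs, polygons} and {\em solids}. As faces of $K$ they have $r$,
$r-1$, $r-2$ and $r-3$ elements. Every node lies under $r$ arcs, and every arc
lies over $2$ nodes and under $r-1$ polygons.

Let $M^*$ be the cell decomposition dual to $M$. Match a face $\sigma\cup\tau$ of
$K$, where $\emptyset\neq\sigma\in M$ and $\tau\in\partial\Delta$, with the
product of the dual cell of $\sigma$ and the face of $\Delta$ opposite to $\tau$.
Since $\dim M\geq 2$, this covers all nodes, arcs and polygons. It identifies
$X(\Sigma)$ with the $2$-skeleton of $M^*\times\Delta$, and so
\begin{equation}\label{eq-pi}
\pi_1(X(\Sigma))\simeq\pi_1(M).
\end{equation}

Number the arcs $e_1,e_2,\ldots$ and set $\ell(e_i)=(2r)^i$. Let $\Sigma'$ be the
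result of subdividing every arc $e$ into a path with $\ell(e)$ edges. A polygon
$x$ then has perimeter
\[ \ell(x)=\sum_{e<x}\ell(e).\]
If $x$ is a polygon or a solid, let $\Phi_x$ be the $cd$-index of the interval
$[\bz,x]$ in $\Sigma'$.

\subsection{The marks}

List all polygons, followed by all solids, as $x_1,\ldots,x_q$. Fix
$n\geq r+2+q$ and put
\[ h_j=r+2+j,\qquad w_j=dd\,c^{\,n-h_j}.\]
The monomial $w_j$ will be the name of $x_j$.

Let $\Lambda_0$ be the $(n-r)$-fold suspension of $\Sigma'$. Starting from
$\Lambda_0$, we treat $x_1,\ldots,x_q$ in this order. Write $x=x_j$, $h=h_j$ and
$m=\deg x\in\{3,4\}$. Choose a chain
\[ x\lessdot y_{m+1}\lessdot\cdots\lessdot y_h\]
in $\Lambda_0$, set $p_m=x$, and do the following.
\begin{enumerate}
\item[(a)] For $i=m,\ldots,h-1$, unzip $p_i\lessdot y_{i+1}$, and call the new
element of degree $i+1$ by the name $p_{i+1}$.
\item[(b)] Unzip $p_{h-3}\lessdot p_{h-2}$.
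\end{enumerate}
These steps make sense. The only relations of $\Lambda_0$ deleted so far have one
of $x_1,\ldots,x_{j-1}$ as their lower element. These elements differ from $x$
and have degree at most $m$, so the chosen chain is still present. Moreover,
$p_{i+1}$ is created above $p_i$ and below everything that lies above $y_{i+1}$.

Let $\Lambda$ be the poset obtained at the end. By Lemma~\ref{lem-unzip}(1),
$B(\Lambda)$ is a subdivision of the $(n-r)$-fold suspension of
$M*\partial\Delta$. This proves Theorem~\ref{thm-rigid}(1), and the construction
is clearly effective. The elements of degrees $1$ and $2$ in $\Lambda$ are those
of $\Sigma'$. In degree $3$ we have added one parallel copy of each polygon. Thus
$X(\Lambda)$ is $X(\Sigma')$ with every $2$-cell doubled.

\begin{proposition}\label{prop-marks}
For $j=1,\ldots,q$ we have $\Psi(\Lambda)/w_j=\Phi_{x_j}c^{s_j}$ with
$s_j\geq 2$.
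\end{proposition}

{\bf Proof.} We use Lemma~\ref{lem-unzip} to find the terms added while treating
$x=x_j$. All unzippings take place in degrees $3$ and higher, so $[\bz,x]$ has
the same isomorphism type as in $\Sigma'$. Hence
\[ \Psi[\bz,p_i]=\Phi_x\, c^{\,i-m}\]
whenever $p_i$ is used. The elements of $\Lambda_0$ under $p_i$ have degree at
most $m$, and the same is true for the elements $p_i$ belonging to
$x_1,\ldots,x_{j-1}$. It follows that the intervals $[y_{i+1},\bo]$ still have the
same isomorphism type as in $\Lambda_0$. So step (a) adds the polynomials
\begin{equation}\label{eq-a}
\Phi_x\,c^{\,i-m}\,d\,\Psi[y_{i+1},\bo],\qquad m\leq i<h,
\end{equation}
with the last factor computed in $\Lambda_0$.

Since $h-2>r$, the interval $[p_{h-2},\bo]$ has $cd$-index $c^{n-h+2}$ when it is
created. Unzipping $p_{h-2}\lessdot y_{h-1}$ does not change its isomorphism
type, and unzipping $p_{h-1}\lessdot y_h$ adds $dc^{n-h}$. So step (b) adds
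\begin{equation}\label{eq-b}
\Phi_x\,c^{\,h-3-m}\,d\,(c^2+d)\,c^{\,n-h}.
\end{equation}

Call a letter $d$ in a monomial {\em late} if the initial segment ending with this
letter has degree greater than $r$. There are no late letters in
$\Psi(\Lambda_0)=\Psi(\Sigma')c^{n-r}$. In (\ref{eq-a}) only the displayed $d$ can
be late, because the last factor either ends in $c^{n-r}$ or is a power of $c$.
On the other hand, a monomial of degree $n$ that ends in $w_j$ has two late
letters. Such monomials therefore arise only from the summand of (\ref{eq-b})
containing the displayed $dd$, and only for $h=h_j$. This proves the formula,
with $s_j=h_j-3-m\geq 3$. \qed

\section{Recovering the 2-skeleton}\label{sec-recover}

Throughout this section $\Gamma$ is a Gorenstein* poset with
$\Psi(\Gamma)=\Psi(\Lambda)$. In particular, $\Gamma$ and $\Lambda$ have the same
number of elements in each degree. The words vertex, edge and $2$-cell refer to
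$X(\Gamma)$, while nodes, arcs, polygons and solids belong to $\Sigma$.

We use two elementary facts. The first is the uniqueness of expansions in base
$2r$: a sum $\sum_e\alpha_e\ell(e)$ with integers $0\leq\alpha_e<2r$ determines
all $\alpha_e$. The second is the following standard lemma.

\begin{lemma}\label{lem-sets}
Let $\cF$ be a nonempty finite family of $m$-element sets such that no
$(m-1)$-element set is contained in exactly one member. Then $|\cF|\geq m+1$. If
equality holds, $\cF$ consists of all $m$-element subsets of one $(m+1)$-element
set.
\end{lemma}

{\bf Proof.} Take $A\in\cF$. For each $i\in A$ there is a member
$A_i=(A\setmin\{i\})\cup\{v_i\}$ with $v_i\notin A$. These are distinct, which
gives the bound. Suppose there are no other members, and let $i\neq j$. The only
member other than $A_i$ that can contain $A_i\setmin\{j\}$ is $A_j$. Hence
$v_i=v_j$. \qed

\begin{lemma}\label{lem-cells}
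For each polygon $x$ there is a cycle $C_x$ of length $\ell(x)$ in $X(\Gamma)$,
with two $2$-cells attached along it. These pairs partition the $2$-cells of
$X(\Gamma)$.
\end{lemma}

{\bf Proof.} Propositions~\ref{prop-marks} and~\ref{prop-read} give two parallel
$2$-cells with $cd$-index $\Phi_x=c^2+(\ell(x)-2)d$. As a face of $K$, a polygon
is the intersection of the arcs under it. Different polygons thus have different
sets of arcs, and hence different perimeters. So the pairs are disjoint, and they
exhaust the $2$-cells because $X(\Gamma)$ has as many $2$-cells as $X(\Lambda)$.
\qed

\begin{lemma}\label{lem-solids}
Let $t$ be a solid and $\rho$ an edge. The number of polygons $x<t$ with
$\rho\in C_x$ is $0$ or $2$.
\end{lemma}

{\bf Proof.} The same two propositions give $t'\in\Gamma$ with
$\Psi[\bz,t']=\Phi_t$. Let $\alpha_x\in\{0,1,2\}$ be the number of $2$-cells under
$t'$ with boundary $C_x$. Comparing the flag numbers $f_{\{2,3\}}$ of $[\bz,t']$
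and of $[\bz,t]\subset\Sigma'$, we get
\[ \sum_e\Big(\sum_{x>e}\alpha_x\Big)\ell(e)=\sum_x\alpha_x\ell(x)
=\sum_{e<t}2\,\ell(e).\]
The inner sums on the left are at most $2(r-1)$, so
\begin{equation}\label{eq-digits}
\sum_{x>e}\alpha_x=\begin{cases}2&\text{if } e<t,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
If $\alpha_x>0$, then every arc under $x$ lies under $t$. As faces of $K$ these
arcs all contain $t$, hence so does their intersection $x$. In other words,
$x<t$.

Each arc under $t$ lies in exactly two polygons $x,x'<t$, and (\ref{eq-digits})
says that $\alpha_x+\alpha_{x'}=2$. Each node under $t$ lies in exactly three
polygons of $t$, any two of which share an arc. Therefore $\alpha_x=1$ for all
$x<t$. The number in the lemma is now the number of $2$-cells between $\rho$ and
$t'$, which is $0$ or $2$ by (G1). \qed

\begin{lemma}\label{lem-edges}
There is a map $\lambda$ from edges to arcs such that
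\[ \rho\in C_x\iff\lambda(\rho)<x.\]
Every arc $e$ is the image of exactly $\ell(e)$ edges.
\end{lemma}

{\bf Proof.} Let $\cF_\rho$ be the family of polygons $x$ with $\rho\in C_x$,
viewed as $(r-2)$-element sets. It is nonempty by Lemma~\ref{lem-cells}. Every
$(r-3)$-element subset of a polygon is a solid, so Lemmas~\ref{lem-solids}
and~\ref{lem-sets} give $|\cF_\rho|\geq r-1$. But
\[ \sum_\rho|\cF_\rho|=\sum_x\ell(x)=(r-1)\sum_e\ell(e),\]
and $\sum_e\ell(e)$ is the number of edges. Hence equality holds for every
$\rho$, and $\cF_\rho$ consists of the $(r-2)$-element subsets of an
$(r-1)$-element set $\lambda(\rho)$. By (\ref{eq-face}) this set is an arc.

Put $\epsilon(e)=|\lambda^{-1}(e)|-\ell(e)$. Since $C_x$ has length $\ell(x)$, the
sum of $\epsilon$ over the arcs of any polygon is zero. We view arcs and polygons
as cells of $M^*\times\Delta$.

Let $u$ be a vertex of $M^*$, and write $\epsilon_{ij}$ for the values on the
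edges of $u\times\Delta$. Adding the equations of the triangles $ijk$, $ijl$ and
subtracting those of $ikl$, $jkl$, we find that $\epsilon_{ij}=\epsilon_{kl}$ for
disjoint edges. Any two edges of $\Delta$ are joined by a sequence of edges in
which consecutive ones are disjoint. So all $\epsilon_{ij}$ are equal, and hence
zero.

Next let $g$ be an edge of $M^*$. The square $g\times ij$ now gives
$\epsilon(g\times i)+\epsilon(g\times j)=0$ for all vertices $i\neq j$ of
$\Delta$. This forces $\epsilon(g\times i)=0$, and we have covered all arcs. \qed

We call $\lambda(\rho)$ the {\em label} of $\rho$. It remains to see how the
edges fit together.

\begin{proposition}\label{prop-iso}
The complex $X(\Gamma)$ is isomorphic to $X(\Lambda)$.
\end{proposition}

{\bf Proof.} Let $\nu$ be a vertex. By (G2) applied to $[\nu,\bo]$, the edges and
$2$-cells at $\nu$ form a connected graph, in which each $2$-cell joins its two
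edges at $\nu$. If two edges at $\nu$ have the same label, they lie in the same
$2$-cells and form a component of this graph. Then there are no further edges at
$\nu$, and we call $\nu$ an {\em inner} vertex.

Call the other vertices {\em branch} vertices. At a branch vertex $\nu$ the labels
are distinct $(r-1)$-element sets. Every $(r-2)$-element subset $x$ of one of them
is a polygon. It lies in exactly two of the labels, because the cycle $C_x$ has
two edges at $\nu$. By Lemma~\ref{lem-sets} there are at least $r$ edges at
$\nu$. If there are exactly $r$, then by (\ref{eq-face}) their labels are all the
arcs over one node, which we denote by $\lambda(\nu)$.

By Lemma~\ref{lem-edges}, the edges with label $e$ form a nonempty proper part of
the cycle $C_x$ for any polygon $x>e$. They therefore make up one or more
vertex-disjoint paths. The interior vertices of these paths are inner and their
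ends are branch vertices. Let $P$ be the total number of paths over all labels,
and let $Q$ be the number of branch vertices. Counting ends of paths gives
$2P\geq rQ$.

Let $N$ be the number of arcs, so that $P\geq N$ and there are $2N/r$ nodes. The
number of edges minus the number of vertices equals $P-Q$ in $X(\Gamma)$ and
$N-2N/r$ in $X(\Lambda)$. These agree, so
\[ \Big(1-\frac2r\Big)N=P-Q\geq\Big(1-\frac2r\Big)P\geq\Big(1-\frac2r\Big)N.\]
Both inequalities are equalities. Thus each arc $e$ labels a single path, of
length $\ell(e)$, every branch vertex has exactly $r$ edges, and $Q$ is the number
of nodes.

Let $\nu,\nu'$ be the ends of the path labeled $e$. Both $\lambda(\nu)$ and
$\lambda(\nu')$ are nodes of $e$. Suppose they are the same node. Then the paths
of all $r$ arcs over this node join $\nu$ to $\nu'$, and form a component of the
$1$-skeleton. Since $N>r$, this contradicts (G2). So $\lambda$ takes the two ends
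of the path to the two nodes of $e$. In particular, it maps the branch vertices
onto the nodes, and by counting it is a bijection.

We have identified the $1$-skeleton of $X(\Gamma)$ with that of $X(\Sigma')$,
preserving labels. By Lemma~\ref{lem-edges} the cycle $C_x$ goes to the boundary
of $x$, and Lemma~\ref{lem-cells} finishes the proof. \qed

Subdividing edges and doubling $2$-cells does not change the fundamental group.
Thus Proposition~\ref{prop-iso} and (\ref{eq-pi}) prove
Theorem~\ref{thm-rigid}.

\subsection{Spheres}

We need three theorems from topology.
\begin{enumerate}
\item[(T1)] (Novikov \cite{VKF}; see also \cite{CL,FHK}.) For $m\geq 5$, no
algorithm decides whether a given closed combinatorial $m$-manifold is
PL-homeomorphic to the sphere.
\item[(T2)] (The PL Poincar\'e theorem \cite{RS}.) For $m\geq 6$, a simply
connected closed combinatorial $m$-manifold with the integral homology of a
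sphere is PL-homeomorphic to the sphere.
\item[(T3)] (Cannon and Edwards \cite{C,E}.) The double suspension of a closed
manifold with the integral homology of a sphere is homeomorphic to a sphere.
\end{enumerate}

\medskip

{\bf Proof of Theorem~\ref{thm-main}.} Suppose that $R$ is recursive and
$\PL\subset R\subset\CW$. We contradict (T1) for $m=6$. Given a closed
combinatorial $6$-manifold $M$, compute its integral homology. If this is not the
homology of a sphere, then $M$ is not a sphere. Otherwise construct $\Lambda$ and
compute $\Psi(\Lambda)$.

If $M$ is PL-homeomorphic to the sphere, then so is $B(\Lambda)$, and
$\Psi(\Lambda)\in\PL\subset R$. If it is not, then $\pi_1(M)\neq 1$ by (T2). The
$2$-skeleton of a regular CW-sphere of dimension at least $2$ is simply
connected, so Theorem~\ref{thm-rigid} gives $\Psi(\Lambda)\notin\CW$. Hence
$\Psi(\Lambda)\notin R$. Testing membership in $R$ therefore recognizes the
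sphere. \qed

\medskip

{\bf Proof of Corollary~\ref{cor-sep}.} (1) Take for $M$ the Poincar\'e homology
$3$-sphere. The construction of $\Lambda$ does not depend on the field, so
$\Psi(\Lambda)$ lies in every $\Gor(k)$. It does not lie in $\CW$, because
$\pi_1(M)\neq 1$.

We claim that the opposite poset $\Lambda^{op}$ is a regular CW-sphere. In
$\Sigma$ every interval $[z,\bo]$ with $\bz<z<\bo$ is Boolean, hence a PL-sphere.
The property that all these intervals are PL-spheres survives suspension, and by
Lemma~\ref{lem-unzip} it survives unzipping. So it holds in $\Lambda$. Finally,
$B(\Lambda)$ itself is homeomorphic to a sphere by (T3). This proves the claim.

The polynomial $\Psi(\Lambda^{op})$ is $\Psi(\Lambda)$ with all monomials
reversed, so $\CW$ is not closed under reversal. The set $\PL$ is closed under
reversal, since a poset and its opposite have the same order complex. Hence
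$\Psi(\Lambda^{op})\in\CW\setmin\PL$.

(2) Take for $M$ a $3$-dimensional lens space with fundamental group $\ZZ/p$. In
characteristic different from $p$ it is a homology sphere, so
$\Psi(\Lambda)\in\Gor(k)$. In characteristic $p$, a Gorenstein* poset $\Gamma$
with this $cd$-index would have $H_1(X(\Gamma),k)\neq 0$, contrary to (G2).

(3) A $cd$-index determines the number of elements of the poset. A finite search
therefore shows that the $cd$-indices of the members of $\cC$ form a recursive
subset of $\CW$. By Theorem~\ref{thm-main} this subset cannot contain $\PL$. \qed

\end{document}
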